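\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\alph*),ref=(\alph*)}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\diag}{diag}
\newcommand{\trans}{^\top}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title[Connectivity and the spectra of graphs and joins]{Vertex connectivity and the spectra\\ of graphs and their joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every graph of order $n$ and vertex connectivity $\kappa$ is the pattern of a symmetric matrix with any prescribed spectrum whose multiplicities are at most $\kappa-\eps n$, provided that the spectrum has at least $C_\eps\log n$ distinct values. The bound on the multiplicities is best possible up to the term $\eps n$. For joins we prove a version with no restriction on the number of distinct values. In particular, a join $G\vee H$ of order $n$ is the pattern of an orthogonal symmetric matrix if $H$ is connected, $|H|\ge C_\eps\log n$ and $0\le |G|-|H|\le 2\kappa(G)-\eps n$. The factor $2$ is optimal. All our matrices have the strong spectral property.
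\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and related work}
For a graph $G$, let $S(G)$ be the set of real symmetric matrices whose nonzero off-diagonal entries occur exactly at the edges of $G$. The \emph{Inverse Eigenvalue Problem for Graphs} asks which spectra occur in $S(G)$; see \cite{HLS}. Much attention has gone to $q(G)$, the least number of distinct eigenvalues of a matrix in $S(G)$. If $G$ has an edge, then $q(G)=2$ means that $S(G)$ contains an orthogonal matrix.

Two classical existence theorems apply to arbitrary graphs. Monfared and Shader \cite{MS13} realised every spectrum with no repeated value. Lov\'asz, Saks and Schrijver \cite{LSS} showed that $S(G)$ contains a positive semidefinite matrix whose nullity is the vertex connectivity $\kappa(G)$, and Hall \cite{Hall} recently replaced $\kappa(G)$ by the minimum degree. The latter results produce one eigenvalue of large multiplicity and do not prescribe the others. It is natural to ask whether \emph{all} eigenvalues can have multiplicity close to $\kappa(G)$ at once, at prescribed positions. In a $\kappa$-regular graph this imposes about as many equations as there are edges.

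A similar question arises for joins. Monfared and Shader \cite{MS16} proved that $q(G\vee H)=2$ for connected graphs of equal order. Levene, Oblak and \v Smigoc \cite{LOS1} related the equality $q(G\vee H)=2$ to the multiplicities that $G$ and $H$ allow, and decided it for unions of complete graphs. They later showed that $q(G\vee H)=2$ for connected graphs whose orders differ by at most~$2$ \cite{LOS2}, and gave conditions on the component sizes in the disconnected case \cite{LOS3}. For connected graphs whose orders differ by more, the larger one must carry a matrix with multiple extreme eigenvalues.

\subsection{Overview}
We say that a multiset $\Lambda$ is \emph{strongly realisable} for $G$ if it is the spectrum of some $A\in S(G)$ with the \emph{strong spectral property} of \cite{SSP}: no nonzero symmetric matrix that vanishes on the diagonal and at the edges of $G$ commutes with $A$. Our main result is the following.

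\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $C$ with the following property. Let $\Lambda$ be a multiset of $n$ real numbers with largest multiplicity $m$.
\begin{enumerate}
\item\label{main-a} Let $G$ be any graph of order $n$. If
\[m\le\kappa(G)-\eps n\]
and $\Lambda$ has at least $C\log n$ distinct values, then $\Lambda$ is strongly realisable for $G$.
\item\label{main-b} Let $G$ be any graph and $H$ a connected graph, with $|G|+|H|=n$ and $C\log n\le|H|\le|G|$. If
\[m\le |H|+\kappa(G)-\eps n\quad\text{and}\quad m\le|G|,\]
then $\Lambda$ is strongly realisable for $G\vee H$. If $H$ is complete, the conditions $|H|\le|G|$ and $m\le|G|$ may be omitted.
\end{enumerate}
\end{theorem}

Since $\kappa(G\vee H)\le|H|+\kappa(G)$, part \ref{main-b} covers every spectrum with $m\le\min\{\kappa(G\vee H)-\eps n,\,n/2\}$, however few distinct values it has.

\begin{corollary}\label{cor:q}
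For every $\eps>0$ there is a constant $C$ such that the following holds whenever $H$ is connected, $n=|G|+|H|$ and $C\log n\le|H|\le|G|$. If $t\ge2$ is an integer and $|H|+\kappa(G)\ge(1/t+\eps/2)n$, then $q(G\vee H)\le t$. In particular,
\[|G|-|H|\le2\kappa(G)-\eps n\quad\Longrightarrow\quad q(G\vee H)=2.\]
\end{corollary}

The bounds $\kappa(G)$, $|H|+\kappa(G)$ and $2\kappa(G)$ cannot be increased, for any value of the connectivity (Example~\ref{ex:sharp}). The results have two limitations. Because of the term $\eps n$, they make use of the connectivity only when it is linear in $n$. Also, we do not know whether the logarithmic hypotheses can be removed, so we do not decide whether $\kappa(G)\ge(1/2+\eps)n$ forces $q(G)=2$ for all large graphs.

In Section~\ref{sec:cds} we prove an exact criterion, valid at every density, which turns disjoint connected dominating sets into realisable spectra. In Section~\ref{sec:partition} we show that the connectivity of a dense graph can be shared out among many such sets with almost no loss. Section~\ref{sec:joins} treats joins, completes the proofs and gives examples.

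\subsection{Notation}
Graphs are finite and simple. We write $|G|$ for the order of $G$, $N(x)$ for the neighbourhood of a vertex $x$, and $G[W]$ for an induced subgraph. The join $G\vee H$ is the disjoint union of $G$ and $H$ with all edges between them added. We put $[n]=\{1,\dots,n\}$.

Matrices are indexed by sets of vertices, and $A[W]$ is a principal submatrix. We use $+$ and $-$ for adding and deleting one element of a set or one copy of a value of a multiset. A \emph{top value} of a multiset $\Lambda$ is a value of largest multiplicity. If $m_\lambda$ is the multiplicity of $\lambda$ in $\Lambda$, we set
\[f_\Lambda(d):=\sum_\lambda\min\{m_\lambda,d\}.\]
This is a concave function of $d$, and $f_\Lambda(1)$ is the number of distinct values.

\section{Spectra from connected dominating sets}\label{sec:cds}

\begin{definition}
A \emph{connected dominating set} (CDS) of $G$ is a nonempty set $Z\subseteq V(G)$ such that $G[Z]$ is connected and every vertex outside $Z$ has a neighbour in $Z$. We call $Z$ a \emph{$k$-fold CDS} if $Z\setminus S$ is a CDS of $G$ whenever $|S|<k$.
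\end{definition}

\begin{theorem}\label{thm:cds}
Let $k_1,\dots,k_L$ be positive integers, and let $Z_1,\dots,Z_L$ be disjoint sets such that $Z_i$ is a $(k_i+2)$-fold CDS of $G$. Put
\[d_i:=1+k_1+\dots+k_{i-1},\qquad n_i:=|Z_1|+\dots+|Z_i|-k_i.\]
Let $\Lambda$ be a multiset of $|G|$ real numbers with all multiplicities at most $d_{L+1}$. If $f_\Lambda(d_i)\ge n_i$ for all $i\in[L]$, then $\Lambda$ is strongly realisable for $G$.
\end{theorem}

We shall add one vertex and one eigenvalue at a time. A step is possible if no eigenvector for that eigenvalue vanishes on the neighbourhood of the new vertex. To verify this, we show that many different orders of construction lead to the same irreducible variety, and then choose an order in which the condition is evident. The idea of comparing orders comes from \cite{LSS}.

\subsection{Branches}
Fix $G$. Let $W\subseteq V(G)$, and let $\Lambda$ be a multiset of $|W|$ real numbers. Denote by $\cO(W,\Lambda)$ the algebraic set of diagonalisable complex symmetric matrices indexed by $W$ with spectrum $\Lambda$. It is a single orbit of the complex orthogonal group \cite[Chapter~XI]{Gant}. Hence it is smooth, and its normal space at $A$, with respect to the trace form, consists of the symmetric matrices commuting with $A$. Let $\cV(W,\Lambda)$ be the set of matrices in $\cO(W,\Lambda)$ that vanish at all \emph{non-edges}, that is, at all pairs of distinct non-adjacent vertices.

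Call $A\in\cO(W,\Lambda)$ \emph{regular} (for $G$) if no nonzero symmetric matrix supported on the non-edges of $G[W]$ commutes with $A$. For real matrices in $\cV(W,\Lambda)$, this is the strong spectral property with respect to $G[W]$ from \cite{block}. Regularity is a Zariski open condition. It says that the entries at the non-edges define a submersion on $\cO(W,\Lambda)$ at $A$. So a regular point of $\cV(W,\Lambda)$ is smooth, and lies on exactly one irreducible component.

\begin{definition}
A \emph{branch} for $(W,\Lambda)$ is an irreducible component of $\cV(W,\Lambda)$ that contains a real regular matrix. A set $T\subseteq V(G)$ \emph{detects} a real number $\lambda$ on a branch $Y$ if some $A\in Y$ has no $\lambda$-eigenvector vanishing on $T\cap W$.
\end{definition}

The condition on $A$ in this definition is Zariski open, and is vacuous if $\lambda\notin\Lambda$. We use two standard facts without further comment. First, an irreducible subset of $\cV(W,\Lambda)$ that contains a regular point of a branch $Y$ is contained in $Y$. Second, the real points of a branch are Zariski dense in it, since it has a smooth real point. Thus finitely many open conditions, each of which holds somewhere on $Y$, hold simultaneously at a real matrix in $Y$.

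Note that $\cO(\{x,y\},\{\alpha,\beta\})$ is a point or an irreducible conic, and contains both $\diag(\alpha,\beta)$ and $\diag(\beta,\alpha)$.

\begin{lemma}\label{lem:simple}
If $G[W]$ is connected and $\Lambda$ has no repeated value, then a single branch contains all diagonal matrices with spectrum $\Lambda$. No entry at an edge vanishes identically on this branch.
\end{lemma}
\begin{proof}
These diagonal matrices are regular. Take one of them and an edge $xy$, and let the $2\times2$ block on $\{x,y\}$ run through its conic. The resulting curve lies in the branch of the given matrix. It contains the matrix with these two diagonal entries exchanged, and its $xy$ entry is not identically zero. Finally, the transpositions along the edges generate all permutations of $W$.
\end{proof}

Part \ref{ex-a} of the next lemma is a form of the Augmentation Lemma of \cite{minors}.

\begin{lemma}\label{lem:extend}
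Let $Y$ be a branch for $(W,\Lambda)$, and let $x,y\notin W$ be distinct.
\begin{enumerate}
\item\label{ex-a} If $A\in Y$ is regular and has no $\alpha$-eigenvector vanishing on $N(x)\cap W$, then $A\oplus\alpha$, indexed by $W+x$, is regular. Hence, if $N(x)$ detects $\alpha$ on $Y$, then exactly one branch for $(W+x,\Lambda+\alpha)$ contains $Y\oplus\alpha$.
\item\label{ex-b} Suppose that $N(x)$ detects $\alpha$ and $N(y)$ detects $\beta$ on $Y$, and that $\alpha\ne\beta$ or $xy$ is an edge. Then exactly one branch for $(W+x+y,\Lambda+\alpha+\beta)$ contains $Y\oplus\diag(\alpha,\beta)$. If $xy$ is an edge, this branch contains $Y\oplus\cO(\{x,y\},\{\alpha,\beta\})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let a symmetric matrix $X$, supported on non-edges, commute with $A\oplus\alpha$. Then $X[W]$ commutes with $A$, so it is zero. Column $x$ of $X$, restricted to $W$, lies in $\ker(A-\alpha I)$ and vanishes on $N(x)\cap W$, so it is zero too. This proves \ref{ex-a}.

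For \ref{ex-b}, choose a real regular $A\in Y$ witnessing both detections, and let $X$ as above commute with $A\oplus\diag(\alpha,\beta)$. The same argument leaves only the entry $X_{xy}$. It vanishes if $xy$ is an edge, and it satisfies $(\alpha-\beta)X_{xy}=0$. So $A\oplus\diag(\alpha,\beta)$ is regular. Both sets in the statement are irreducible and contain this matrix.
\end{proof}

\subsection{States and moves}
Fix $Z_i,k_i,d_i,n_i$ as in Theorem~\ref{thm:cds}, and note that $n_1<\dots<n_L$.

\begin{definition}
For $W\subseteq V(G)$ put $s_j:=|Z_j\setminus W|$. The \emph{level} of $W$ is the largest $i$ with $s_i<k_i$, or $0$ if there is none. We call $W$ \emph{admissible} if $s_1\le k_1+1$ and $s_j=0$ for all $j<i$. Its \emph{capacity} is $D:=d_i+k_i-s_i$ if $i\ge1$, and $D:=1$ if $i=0$.

A \emph{state} is a pair $(W,\Lambda)$, where $W$ is admissible and $\Lambda$ is a multiset of $|W|$ real numbers, such that
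\begin{itemize}
\item[(I)] all multiplicities in $\Lambda$ are at most $D$;
\item[(II)] $f_\Lambda(d_j)\ge n_j$ for all $j\in[i]$.
\end{itemize}
A \emph{move} from this state is a pair $(x,\lambda)$ with $x\in W$ and $\lambda\in\Lambda$ such that $(W-x,\Lambda-\lambda)$ is a state.
\end{definition}

For a state of level $i\ge1$ we write
\[r:=k_i-s_i\ge1,\qquad Z:=Z_i\cap W,\qquad F:=W\setminus(Z_1\cup\dots\cup Z_i),\]
so that $D=d_i+r$ and $|W|=n_i+r+|F|$. The set $Z$ is a CDS with at least three vertices. The set $W-x$ is admissible exactly when $x\in Z\cup F$. Deleting a vertex of $F$ changes neither level nor capacity. Deleting a vertex of $Z$ lowers the capacity by one, and lowers the level by one if $r=1$. Call $\lambda\in\Lambda$ \emph{removable} if $\Lambda-\lambda$ satisfies (II) for all $j\in[i]$.

\begin{lemma}\label{lem:moves}
Let $(W,\Lambda)$ be a state of level $i\ge1$.
\begin{enumerate}
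\item\label{mv-a} For $x\in F$, the pair $(x,\lambda)$ is a move if and only if $\lambda$ is removable. For $x\in Z$, it is a move if and only if $\lambda$ is removable and $\Lambda-\lambda$ has no value of multiplicity $D$.
\item\label{mv-b} If a multiset with more than $n_i$ elements satisfies \textup{(II)}, it still does so after one copy of a top value is deleted. In particular, the top values of $\Lambda$ are removable.
\item\label{mv-c} If $F=\emptyset$, then at most one value has multiplicity $D$ in $\Lambda$.
\item\label{mv-d} Let $(x,\lambda)$ be a move, $\beta$ a top value of $\Lambda-\lambda$, and $y\in(Z\cup F)-x$. Then $(W-x-y,\Lambda-\lambda-\beta)$ is a state provided that it satisfies \textup{(I)}. This is always so if $y\in F$ or $F=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \ref{mv-a} restates the definitions, except when $x\in Z$ and $r=1$. In that case (I) for the new pair already gives $f_{\Lambda-\lambda}(d_i)=|W|-1\ge n_i$.

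For \ref{mv-b}, fix $j\le i$. If the top multiplicity exceeds $d_j$, the deletion does not change $f(d_j)$. Otherwise the new value of $f(d_j)$ is the size of the new multiset, which is at least $n_i\ge n_j$.

If $F=\emptyset$, then $|W|-f_\Lambda(d_i)\le r$. Each value of multiplicity $D$ contributes $r$ to the left side, which gives \ref{mv-c}.

For \ref{mv-d}, if $W-x$ has level $0$, then it omits exactly $k_1$ vertices of $Z_1$, and every pair is a move from $(W-x,\Lambda-\lambda)$. Otherwise apply \ref{mv-a} and \ref{mv-b} to that state. If $y\in F$, or if $F=\emptyset$ and $r=1$, then deleting $y$ from $W-x$ keeps the capacity, so (I) holds. If $F=\emptyset$ and $r\ge2$, then (I) follows from \ref{mv-c} for $(W-x,\Lambda-\lambda)$.
\end{proof}

\begin{proposition}\label{prop:branches}
There is a branch $Y(W,\Lambda)$ for each state $(W,\Lambda)$ such that:
\begin{enumerate}
\item\label{br-a} $Y(W-x,\Lambda-\lambda)\oplus\lambda\subseteq Y(W,\Lambda)$ for every move $(x,\lambda)$;
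\item\label{br-b} for every $x\notin W$, the set $N(x)$ detects every real number on $Y(W,\Lambda)$. If $s_1\le k_1$, then so does $N(x)\setminus\{y\}$ for every vertex $y$.
\end{enumerate}
\end{proposition}
\begin{proof}
At level $0$, the set $Z_1\cap W$ is a CDS, so $G[W]$ is connected, and $\Lambda$ has no repeated value. Take the branch of Lemma~\ref{lem:simple}. Then \ref{br-a} holds because the diagonal matrices are regular. Each set $T$ in \ref{br-b} meets $Z_1\cap W$, and a diagonal matrix with $\lambda$ at a vertex of $T$ shows that $T$ detects $\lambda$.

Now let $(W,\Lambda)$ have level at least $1$, and use induction on $|W|$. Let $\alpha$ be a top value of $\Lambda$. By Lemma~\ref{lem:moves} there is a move $(x,\alpha)$, where we take $x\in F$ if $F\ne\emptyset$ and $x\in Z$ otherwise. By induction and Lemma~\ref{lem:extend}\ref{ex-a}, each move $(x,\lambda)$ determines a unique branch containing $Y(W-x,\Lambda-\lambda)\oplus\lambda$. Call two moves \emph{equivalent} if they determine the same branch. We claim that all moves are equivalent.

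Suppose that $(W-x-y,\Lambda-\lambda-\mu)$ is a state, with branch $Y_0$. If $(x,\lambda)$ is a move, then by induction its branch contains $Y_0\oplus\diag(\lambda,\mu)$. So Lemma~\ref{lem:extend}\ref{ex-b} gives two rules in this situation.
\begin{itemize}
\item[(R1)] If $\lambda\ne\mu$ and both $(x,\lambda)$ and $(y,\mu)$ are moves, they are equivalent.
\item[(R2)] If $xy$ is an edge, then all moves among $(x,\lambda)$, $(x,\mu)$, $(y,\lambda)$, $(y,\mu)$ are equivalent.
\end{itemize}
In each use of these rules below, Lemma~\ref{lem:moves}\ref{mv-d} supplies the required state.

Suppose first that $F=\emptyset$. Let $(x,\lambda)$ be a move and $y\in Z$ a neighbour of $x$. Then $(y,\lambda)$ is a move, and it is equivalent to $(x,\lambda)$ by (R2), with $\mu$ a top value of $\Lambda-\lambda$. As $G[Z]$ is connected, the class of a move depends only on its value. If $\lambda\ne\alpha$, we may take $\mu=\alpha$, so $(x,\lambda)$ is equivalent to $(y,\alpha)$. This proves the claim in this case.

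Suppose now that $F\ne\emptyset$, and fix $v\in F$. We first show that a move $(v,\lambda)$ with $\lambda\ne\alpha$ is equivalent to $(v,\alpha)$. If $\Lambda-\lambda-\alpha$ has no value of multiplicity $D$, apply (R2) to $v$ and a neighbour of $v$ in $Z$, with the values $\lambda$ and $\alpha$. Otherwise some $\beta\notin\{\lambda,\alpha\}$ has multiplicity $D$, and hence so does $\alpha$. Lemma~\ref{lem:moves}\ref{mv-c}, applied to $(W-v,\Lambda-\lambda)$, gives a vertex $v'\in F-v$. By (R1), both $(v,\lambda)$ and $(v,\alpha)$ are equivalent to $(v',\beta)$.

Next consider a move $(x,\lambda)$ with $x\ne v$. Suppose that $\Lambda-\lambda$ has a top value $\beta\ne\lambda$. Since $|W|\ge n_i+2$, Lemma~\ref{lem:moves}\ref{mv-b} shows that $\Lambda-\lambda-\beta$ satisfies (II) for all $j\in[i]$. Hence so does $\Lambda-\beta$. Thus $(v,\beta)$ is a move, and it is equivalent to $(x,\lambda)$ by (R1). If instead $\lambda$ is the only top value of $\Lambda-\lambda$, then all multiplicities in $\Lambda-\lambda-\lambda$ are at most $D-2$. In this case $(y,\lambda)$ is a move for every $y\in Z\cup F$, and (R2) applies with $\mu=\lambda$ to every edge of the connected graph $G[Z\cup F]$. So $(x,\lambda)$ is equivalent to $(v,\lambda)$.

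The claim is proved. It defines $Y(W,\Lambda)$ and gives \ref{br-a}.

For \ref{br-b}, let $T=N(x)\setminus\{y\}$ with $x\notin W$, and fix $\lambda$. Every move leads to a state with $s_1\le k_1$, so by induction the branch of that state contains a matrix $A$ with no $\lambda$-eigenvector vanishing on $T$. If $F\ne\emptyset$ and some $\mu\ne\lambda$ is removable, use the move $(v,\mu)$ with $v\in F$. Then $A\oplus\mu$ shows that $T$ detects $\lambda$. Otherwise at most one value has multiplicity $D$, by Lemma~\ref{lem:moves}\ref{mv-b} and \ref{mv-c}. Since $Z\setminus\{y\}$ is a CDS, there is a vertex $z\in T\cap Z$, and $(z,\alpha)$ is a move. A $\lambda$-eigenvector of $A\oplus\alpha$ vanishing on $T$ would vanish at $z$, and so would restrict to such an eigenvector of $A$. Again $T$ detects $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cds}]
The hypotheses say that $(V(G),\Lambda)$ is a state. Let $Y$ be its branch. It suffices to show that the entry at an edge $e$ does not vanish identically on $Y$, for then $Y$ contains a real regular matrix in $S(G)$. As in \cite{lib}, we do this by proving regularity for $G-e$.

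For each state with $s_1\le k_1$, its branch contains a matrix that is regular for $G-e$. At level $0$, take a diagonal matrix. At a higher level, take any move $(x,\lambda)$. By Proposition~\ref{prop:branches}\ref{br-b}, the neighbourhood of $x$ in $G-e$ detects $\lambda$ on the branch of the smaller state. So the assertion follows by induction from the computation in Lemma~\ref{lem:extend}\ref{ex-a}, applied to $G-e$.

At such a point of $Y$, the entry at $e$ and the entries at the non-edges of $G$ together define a submersion on $\cO(V(G),\Lambda)$. Hence the entry at $e$ is not constant on $Y$.
\end{proof}

\begin{corollary}\label{cor:equal}
Let $k\ge1$, and let $G$ have order $n$ and contain $L$ disjoint $(k+2)$-fold connected dominating sets. Then every multiset of $n$ real numbers with at least $n/L$ distinct values and all multiplicities at most $(L-1)k+1$ is strongly realisable for $G$.
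\end{corollary}
\begin{proof}
List the sets in order of increasing size, so that $n_i\le in/L$. We have $f_\Lambda(d_1)\ge n/L$ and $f_\Lambda(d_L)=n$. The $d_i$ form an arithmetic progression, so concavity gives $f_\Lambda(d_i)\ge in/L$.
\end{proof}

\section{Partitions into connected dominating sets}\label{sec:partition}

Partitions of a highly connected graph into connected dominating sets were studied by Censor-Hillel, Ghaffari and Kuhn \cite{CGK}. We need parts that together retain almost all of the connectivity.

\begin{theorem}\label{thm:partition}
For every $\eps\in(0,1)$ there is a constant $C_0$ such that the following holds. If $G$ has order $n$, $\kappa:=\kappa(G)>\eps n$ and $1\le L\le n/(C_0\log n)$, then $V(G)$ can be partitioned into $L$ sets, each of which is a $\lceil(\kappa-\eps n)/L\rceil$-fold CDS.
\end{theorem}

A uniformly random partition does not work: for two cliques joined by a perfect matching, each part keeps only a fraction $1/L^2$ of the matching. We show that the edges responsible for this loss can be taken to form a forest, and we keep small pieces of that forest together.

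We use two known results. The first is Mader's theorem \cite{Mader}: in a $k$-connected graph, if the deletion of any one edge of a certain cycle destroys $k$-connectivity, then that cycle has a vertex of degree $k$.

The second is the degree form of Szemer\'edi's regularity lemma \cite[Theorem~1.10]{KS}. For every $\eta>0$ there is an $M$ such that, for every $\rho\in[0,1]$, every graph $G$ of order $n$ has a vertex partition $V_0,V_1,\dots,V_t$ and a spanning subgraph $G'$ with these properties:
\begin{itemize}
\item $t\le M$, $|V_0|\le\eta n$, and the \emph{clusters} $V_1,\dots,V_t$ are independent sets of $G'$ of a common size $\ell$;
\item $\deg_{G'}(v)>\deg_G(v)-(\rho+\eta)n$ for every vertex $v$;
\item in $G'$, each pair of clusters is $\eta$-regular, with density $0$ or greater than $\rho$.
\end{itemize}
Here \emph{$\eta$-regular} means that passing to subsets of size greater than $\eta\ell$ changes the edge density by less than $\eta$.

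\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Apply the regularity lemma with $\rho:=\eps/10$ and $\eta:=\rho^4/20$, and put $\gamma:=\eta/(8M)$. By enlarging $C_0$ we may assume that $n$ is large. Write $N'(v)$ for the neighbourhood of $v$ in $G'$, and put $b:=\ell/L$. Since $\ell\ge n/(2M)$, we have $\gamma n/L\le\eta b/4$.

\emph{The pieces.} Let $k:=\lfloor\kappa-(\rho+2\eta)n\rfloor$ and $G_0:=G'-V_0$. All degrees in $G_0$ exceed $k$, and $G-V_0$ is $k$-connected. Choose a minimal set $\Phi$ of edges of $G-V_0$ such that $G_0+\Phi$ is $k$-connected. By Mader's theorem, $\Phi$ is a forest.

There is a set $U$ of at most $\rho n$ vertices such that each component of $\Phi-U$ has at most $1/\rho$ vertices. To find it, root the trees, and repeatedly take a lowest vertex whose subtree has more than $1/\rho$ vertices, put it in $U$, and set that subtree aside. The \emph{pieces} are the components of $\Phi-U$ and the remaining single vertices of $G$.

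\emph{Two families of sets.} Let $A_1,A_2$ be disjoint nonempty unions of clusters with no edge of $G'$ between them, and let $R:=V(G_0)\setminus(A_1\cup A_2)$. The degree bound for $G_0$ gives $|A_1\cup R|>k$ and $|A_2\cup R|>k$. If fewer than $k-|R|$ vertices covered the edges of $\Phi$ between $A_1$ and $A_2$, then together with $R$ they would separate $G_0+\Phi$. By K\H onig's theorem, these edges therefore include a matching of size at least $k-|R|$. Fix one and discard its edges that meet $U$. Let $T(A_1,A_2)$ consist of $R$ and the ends in $A_1$ of the remaining matching edges. Then $|T(A_1,A_2)|\ge k-\rho n$.

Next let $(V_i,V_j)$ have density $p>\rho$ in $G'$. With $(a_{uw})$ the adjacency matrix of $G'$, put
\[c(u,u'):=\sum_{w\in V_j}(a_{uw}-p)(a_{u'w}-p)\qquad(u,u'\in V_i).\]
For each $P\subseteq V_j$, regularity shows that all but at most $2\eta\ell$ vertices $u'\in V_i$ satisfy $\bigl||N'(u')\cap P|-p|P|\bigr|\le\eta\ell$. Taking $P=V_j\cap N'(u)$ and $P=V_j\setminus N'(u)$, we find that
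\[B(u,j):=\{u'\in V_i:|c(u,u')|>\eta\ell\}\]
has at most $4\eta\ell$ elements.

\emph{The partition.} Put each piece into one of $L$ parts, uniformly and independently. Let $\mathcal T$ consist of all sets of the forms
\[V_j,\quad N'(u),\quad N'(u)\cap N'(u')\cap V_j,\quad B(u,j),\quad T(A_1,A_2),\]
including $V_0$ and allowing $u=u'$. There are $O_M(n^2)$ of them. For a part $Z$ and $T\in\mathcal T$, the number $|T\cap Z|$ is a sum of independent variables in $[0,1/\rho]$. By Chernoff's inequality,
\begin{equation}\label{eq:typical}
\bigl||T\cap Z|-|T|/L\bigr|\le\gamma n/L
\end{equation}
fails with probability at most $2\exp(-\gamma^2\rho n/(3L))$. For large $C_0$ we can thus fix a partition in which \eqref{eq:typical} holds for all parts and all $T\in\mathcal T$. Let $Z$ be one of the parts.

\emph{Dense pairs stay joined in $Z$.} Let $(V_i,V_j)$ have density $p>\rho$, and let $P\subseteq V_i\cap Z$ and $P'\subseteq V_j\cap Z$ have at least $\rho b$ vertices each. We claim that $G'$ has an edge between $P$ and $P'$. This is a standard codegree argument. Let $c_Z(u,u')$ be the sum defining $c(u,u')$, restricted to $w\in Z$. Expanding the product and using \eqref{eq:typical} four times gives $|c_Z(u,u')|\le2\eta b$ for $u'\notin B(u,j)$. Also $|B(u,j)\cap Z|\le5\eta b$, and each cluster has at most $2b$ vertices in $Z$. If there were no edge, then
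\begin{align*}
\rho^4b^2|P|\le|P'|\,p^2|P|^2
&\le\sum_{w\in V_j\cap Z}\Bigl(\sum_{u\in P}(a_{uw}-p)\Bigr)^2
=\sum_{u,u'\in P}c_Z(u,u')\\
&\le|P|\,(2b\cdot2\eta b+5\eta b\cdot2b)=14\eta b^2|P|,
\end{align*}
contrary to the choice of $\eta$.

\emph{Deleting vertices from $Z$.} Let $S\subseteq Z$ with $|S|<(\kappa-\eps n)/L$. By \eqref{eq:typical}, every vertex of $G$ has more than $(\eps-\rho-\eta-\gamma)n/L>2\rho n/L$ neighbours in $Z\setminus S$, even in $G'$. So $Z\setminus S$ is dominating.

Suppose that $Z\setminus S$ splits into nonempty sets $X_1,X_2$ with no edge of $G$ between them. For $s\in\{1,2\}$, let $A_s$ be the union of the clusters that contain at least $\rho b$ vertices of $X_s$. Then
\[|X_s\setminus A_s|\le(\eta+\gamma+\rho)n/L\le2\rho n/L.\]
Hence each vertex of $X_s$ has a $G'$-neighbour in $A_s$, and in particular $A_s\ne\emptyset$. By the previous step, $G'$ has no edge between $A_1$ and $A_2$. These sets are also disjoint, because a common cluster would contain a vertex of $X_1\cap A_2$, which has a $G'$-neighbour in $A_1$.

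Put $S':=S\cup(X_1\setminus A_1)\cup(X_2\setminus A_2)$, and consider a vertex of $T(A_1,A_2)\cap Z$. If it lies in $R$, then it lies in $S'$. Otherwise it is an end of one of the chosen matching edges. That edge lies within a piece, and hence within $Z$. It has an end in $S'$, since it cannot join $X_1$ to $X_2$. Therefore $|S'|\ge|T(A_1,A_2)\cap Z|$, and
\[L|S|\ge k-\rho n-\gamma n-4\rho n\ge\kappa-(6\rho+2\eta+\gamma)n-1>\kappa-\eps n.\]
This contradiction shows that $Z\setminus S$ is a CDS.
\end{proof}

\begin{corollary}\label{cor:blocks}
For every $\eps\in(0,1)$ there is a constant $C_1$ such that the following holds for large $n$. If $|G|\le n$ and $\kappa(G)\ge\eps n$, then for some $k\ge1$ and $L\ge2$ the set $V(G)$ has a partition into $L$ sets, each a $(k+2)$-fold CDS, where
\[|G|/L\le C_1\log n\qquad\text{and}\qquad(L-1)k\ge\kappa(G)-\eps n/2.\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:partition} with $\eps/4$ in place of $\eps$ and $L=\lfloor|G|/(C_0\log n)\rfloor$, and put $k=\lceil(\kappa(G)-\eps|G|/4)/L\rceil-2$. Then $(L-1)k\ge\kappa(G)-\eps n/4-2L-k$, and $2L+k=o(n)$.
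\end{proof}

\section{Joins of graphs}\label{sec:joins}

In $G\vee K_h$ the vertex set $Q$ of $K_h$ is an $h$-fold CDS. If we take $Z_1=Q$ and $k_1=h-2$, then $n_1=2$, so the first condition of Theorem~\ref{thm:cds} asks only for two distinct values. This is why spectra with few values become accessible for joins.

\subsection{Replacing a clique by a connected graph}
The next proposition uses the fact that distinct eigenvalues are generically realisable for every connected graph \cite{LOS2}. We include a short argument for this within the proof, since we need the strong spectral property at the same time.

\begin{proposition}\label{prop:rotate}
Let $h\ge3$. Suppose that $G\vee K_h$ and $\Lambda$ satisfy the hypotheses of Theorem~\ref{thm:cds} with $Z_1=Q$, $k_1=h-2$ and $d_{L+1}\le|G|+1$. Then $\Lambda$ is strongly realisable for $G\vee H$, for every connected graph $H$ on $Q$.
\end{proposition}
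\begin{proof}
Let $Y$ be the branch of the initial state $(V(G)\cup Q,\Lambda)$. We first show that $A[Q]$ has distinct eigenvalues for some $A\in Y$.

While the level is at least $2$, make a move with a top value. Use a vertex of $Z$ if at most one value has multiplicity $D$, and a vertex of $F$ otherwise; Lemma~\ref{lem:moves} allows this. The inequality $|W|-D\ge h-1$ holds initially and is preserved. Indeed, a move of the first kind does not change $|W|-D$, and before a move of the second kind we have $|W|\ge2D$ and $D\ge h$. We arrive at level $1$ with $Q\subseteq W$, $D=h-1$ and $|W|\ge2D$. Further moves with vertices of $F$ and top values lead to a state with
\[|W|=2D,\qquad|W\cap Q|=D+1.\]

Consider any such state with $D\ge2$. Let $\alpha$ be a top value, and let $\beta$ have the largest multiplicity among the other values. Choose $g\in W\setminus Q$ and $z\in W\cap Q$. Deleting $\alpha$ and $\beta$ leaves $2D-2$ numbers with multiplicities at most $D-1$, and so with at least two distinct values. Hence $(g,\alpha)$ and $(z,\beta)$ are successive moves, and they lead to a state of the same kind with capacity $D-1$. Since $gz$ is an edge, Lemma~\ref{lem:extend}\ref{ex-b} lets us use any symmetric block on $\{g,z\}$ with eigenvalues $\alpha,\beta$. Its diagonal entry at $z$ can be any number between $\alpha$ and $\beta$. At $D=1$ we are left with two vertices of $Q$ and two distinct values, and we use a diagonal block. In this way we obtain a matrix in $Y$ whose submatrix on $Q$ is diagonal with distinct entries.

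We may therefore choose a real regular $A\in Y\cap S(G\vee K_h)$ such that $A[Q]$ has distinct eigenvalues $\sigma_1,\dots,\sigma_h$. Let $w_1,\dots,w_h$ be corresponding orthonormal eigenvectors. For $g\in V(G)$, write the part of column $g$ of $A$ indexed by $Q$ as $b_g=\sum_jb_{gj}w_j\ne0$.

Let $Y_H$ be the branch given by Lemma~\ref{lem:simple} for $H$ and $\{\sigma_1,\dots,\sigma_h\}$. The spectral projections $E_j(B)$ of $B\in Y_H$ are polynomials in $B$. For $z\in Q$ and $g\in V(G)$, the product
\[\prod_{\tau\in\{\pm1\}^h}\ \sum_{j=1}^h\tau_j\,b_{gj}\sqrt{E_j(B)_{zz}}\]
is even in each square root, so it is a polynomial in the entries of $B$. If $b_{gj}\ne0$, it is nonzero at a diagonal matrix with $\sigma_j$ in position $z$. So all these products are nonzero at some $B\in Y_H\cap S(H)$ that is regular for $H$. Let $u_1,\dots,u_h$ be orthonormal eigenvectors of $B$ for $\sigma_1,\dots,\sigma_h$, and let $U$ be the orthogonal matrix with $Uw_j=u_j$. Since $u_j(z)^2=E_j(B)_{zz}$, no entry of any $Ub_g$ is zero. Hence
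\[A':=(I\oplus U)A(I\oplus U)\trans\in S(G\vee H),\qquad A'[Q]=B.\]

A symmetric matrix supported on the non-edges of $G\vee H$ has the form $X=X_G\oplus X_H$. If it commutes with $A'$, then $X_H$ commutes with $B$, so $X_H=0$. Then $X$ commutes with $A$, so $X=0$. Thus $A'$ has the strong spectral property.
\end{proof}

\subsection{Complete result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<1$ and, by enlarging $C$, that $n$ is large. Part \ref{main-a} follows from Corollaries~\ref{cor:blocks} and~\ref{cor:equal}.

For \ref{main-b}, put $h:=|H|$. We verify the hypotheses of Theorem~\ref{thm:cds} for $G\vee K_h$ with $Z_1=Q$, $k_1=h-2$ and total capacity $1+\sum_ik_i=\max\{m,h-1\}$. This settles the case of complete $H$. It also gives the general case by Proposition~\ref{prop:rotate}, since there $\max\{m,h-1\}\le|G|$.

We have $m\le(1-\eps)n$, so $f_\Lambda(1)\ge2=n_1$. If $m\le h-1$, the single set $Z_1$ suffices. Assume that $m\ge h$. Then $\kappa(G)\ge m-h+\eps n\ge\eps n$. Let $P_1,\dots,P_L$ be the sets given by Corollary~\ref{cor:blocks}, in order of increasing size. Each is also a $(k+2)$-fold CDS of $G\vee K_h$.

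Put $e_j:=h-1+(j-1)k$. Then $e_L\ge m$, so $f_\Lambda(e_L)=n=h+|G|$. At the other end,
\[f_\Lambda(e_1)\ge(h-1)\,n/m\ge(1+\eps)(h-1)\ge h+|G|/L\]
if $C$ is large. Concavity now gives
\[f_\Lambda(e_j)\ge h+j|G|/L\ge|Q|+|P_1|+\dots+|P_j|\qquad(j\in[L]).\]
Let $J$ be the largest index with $e_J<m$. Use the sets $Q,P_1,\dots,P_J$ with the parameters $h-2,k,\dots,k,m-e_J$, where $1\le m-e_J\le k$. Then $d_{j+1}=e_j$ for $j\in[J]$ and $d_{J+2}=m$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:q}]
Take a multiset with at most $t$ values, all of multiplicity at most $\lceil n/t\rceil$. We have $\lceil n/t\rceil\le\lceil n/2\rceil\le|G|$, and $\lceil n/t\rceil\le|H|+\kappa(G)-\eps n/4$ for large $n$. Apply Theorem~\ref{thm:main}\ref{main-b} with $\eps/4$. For $t=2$, the hypothesis is equivalent to $|G|-|H|\le2\kappa(G)-\eps n$.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:sharp}
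Let $G=K_k\vee sK_1$ with $k,s\ge1$, so that $\kappa(G)=k$. Let $A$ belong to $S(G)$, or to $S(G\vee H)$ for any graph $H$, and let $\lambda$ be its smallest or largest eigenvalue. The matrix $A-\lambda I$ is semidefinite and has no zero row, so its diagonal entries are nonzero. Its submatrix on $sK_1$ is therefore invertible. Hence $\lambda$ has multiplicity at most $\kappa(G)$, respectively at most $|H|+\kappa(G)$. In particular, $q(G\vee H)=2$ forces $|G|-|H|\le2\kappa(G)$. So both parts of Theorem~\ref{thm:main}, and the last assertion of Corollary~\ref{cor:q}, are optimal up to the term $\eps n$.
\end{example}

\begin{example}
A strongly realisable spectrum satisfies $\sum_\lambda\binom{m_\lambda}2\le|E(G)|$; see \cite{SSP}. Let $G$ be any $k$-regular $k$-connected graph with $k$ linear in $n$, and let $\Lambda$ consist of values of multiplicity $m$ together with $o(n)$ simple values, at least $C\log n$ of them. The edge count forces $m\le k+o(n)$, while Theorem~\ref{thm:main} realises $\Lambda$ whenever $m\le k-\eps n$. So for every such graph the threshold for $m$ is asymptotically $k$.
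\end{example}

Our proofs keep track of where eigenvectors vanish. The last example shows that this information cannot be replaced by multiplicities alone. It answers negatively the question, left open in \cite{LOS1}, of whether compatible multiplicity matrices always imply $q(G\vee H)=2$.

\begin{example}
Let $G=K_1\cup K_{1,3}$ and $H=3K_1$. In the terminology of \cite{LOS1}, the multiplicity vector $(1,2,1)\trans$ for the star and the vector $(0,1,0)\trans$ for each isolated vertex form compatible multiplicity matrices. Suppose that
\[\begin{pmatrix}A&B\\B\trans&-E\end{pmatrix}\in S(G\vee H)\]
is orthogonal, and write $A=a\oplus A'$ with $A'\in S(K_{1,3})$. The matrix $E$ is diagonal and $B$ has no zero entry, so the first row of $AB=BE$ gives $E=aI$. Then $B\trans B=(1-a^2)I$, so the columns of $B$ are three independent $a$-eigenvectors of $A$. Their restrictions to the star span a space of dimension at least two, and are nonzero at its centre. But an $a$-eigenvector of $A'$ that is nonzero at the centre forces all diagonal entries at the leaves to differ from $a$, and then $a$ is a simple eigenvalue of $A'$. Hence $q(G\vee H)\ne2$.
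\end{example}

\end{document}
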